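\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\rank}{rank}

\title{Which Groups Reveal a Social Network?\\
\large Exact Conditions for Testing and Identifying the Linear-in-Means Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chambers, Masatlioglu, and Turansick use group variation to test the linear-in-means model and to give sufficient conditions for its identification. We determine what an arbitrary collection of groups can test and identify, in every outcome dimension $d$. For the general model, we characterize the collections on which a minimal violation can occur, count the equality restrictions on the data, and compute the dimension of the identified set. For the Luce model, generic identification is equivalent to a counting condition, which allows large groups and one-dimensional outcomes. The least number of groups that generically reveals a network of $n$ agents is $\lceil (n-1)/d\rceil+2$, whereas the earlier conditions need at least $n(n-1)/(d(d+1))$. With one-dimensional outcomes, $n+1$ groups reveal every network for almost all ideal points.
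\end{abstract}

\section{Introduction}

A person who acts differently in different company reveals something about whom she listens to. How much she reveals depends on the groups in which she is seen. This paper makes that dependence exact for the linear-in-means model, where separating preferences from influence has been a central difficulty since \citet{manski}.

We work in the framework of \citet{cmt}, henceforth CMT. In group $N$, agent $i$ chooses a distribution over a finite set $X$ according to
\begin{equation}\label{eq:lim}
p_i^N=\pi_i^N(i)v_i+\sum_{j\in N\setminus i}\pi_i^N(j)p_j^N.
\end{equation}
The analyst sees the choices but neither the ideal points $v_i$ nor the convex weights $\pi_i^N$. In the general model (GLM), the weights vary freely across groups. In the Luce model (LLM), they come from one fixed network by renormalization. CMT characterize both models by linear programs. They show that ideal points in GLM are generically unidentified when $|X|=2$, and they give a sufficient condition for identification in higher dimensions. In both models, their recovery of the network uses groups with $|N|\le |X|$.

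A small example suggests that more is possible. Dana, Eli, and Fay divide their evenings between studying and going out. Eli always studies $90\%$ of the time and Fay $70\%$. Dana studies $50\%$ of the time with either friend alone and $60\%$ with both. GLM says only that her ideal point $v$ is at most $0.5$. In LLM, let $w_E$ and $w_F$ be her weights on the two friends relative to herself. Then
\[
0.5=v+0.4w_E,\qquad 0.5=v+0.2w_F,\qquad 0.6=v+0.3w_E+0.1w_F,
\]
so $(v,w_E,w_F)=(0.1,1,2)$. Dana's parameters are identified from a one-dimensional outcome, with the help of a group larger than $X$.

Our first result sharpens CMT's characterization of GLM. We describe, by group membership alone, the families of groups that can violate the model while all their proper subfamilies satisfy it (Theorem \ref{thm:test}). The test need only be run on these families. We then replace CMT's sufficient condition for identification by necessary and sufficient ones, first for a given dataset (Proposition \ref{prop:data}) and then generically for a given collection of groups (Theorem \ref{thm:glm}).

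For LLM, we show that counting equations gives the exact answer (Theorem \ref{thm:llm}). Put $d=|X|-1$. An agent seen in $m$ groups is generically identified if and only if she has at most $d(m-1)$ peers and every set $S$ of her peers meets at least $|S|/d$ of her groups. The obstacle to such a result is the reflection problem: the coefficients of her equations are equilibrium choices, which the model itself constrains. We also give the exact condition when the network may be sparse (Theorem \ref{thm:sparse}) and find the smallest designs that reveal the whole network (Theorem \ref{thm:design}). For thirty agents and three alternatives, the generic minimum is $17$ groups, while CMT's conditions call for at least $145$.

Section \ref{sec:model} sets up the model and Section \ref{sec:results} states the main results. Section \ref{sec:ext} treats sparse networks, optimal designs, and other outcome spaces. Section \ref{sec:lit} reviews related work. Proofs are in the appendix.

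\section{Model and Preliminaries}\label{sec:model}

\subsection{Preliminaries and Notation}

Let $\A$ be a set of $n\ge2$ agents and let $d=|X|-1\ge1$. A \textbf{design} $\N$ is a set of nonempty groups $N\subseteq\A$. Write $\N_i$ for the groups containing $i$, and assume $m_i=|\N_i|\ge1$. The \textbf{peers} of $i$ form the set $J_i=(\bigcup\N_i)\setminus i$. For a family of groups $\B$, the set of their common members is $\bigcap\B$. A \textbf{dataset} lists $p_i^N\in\Delta(X)$ for all $i\in N\in\N$. We write $b\ll0$ when every coordinate of $b$ is negative.

\subsection{The Model}

As in CMT, $\pi_i^N(i)>0$. With $w_{ij}^N=\pi_i^N(j)/\pi_i^N(i)$, Equation \eqref{eq:lim} becomes
\begin{equation}\label{eq:w}
p_i^N=v_i+\sum_{j\in N\setminus i}w_{ij}^N\,(p_j^N-p_i^N).
\end{equation}
The parameters of \textbf{GLM} are the $v_i\in\Delta(X)$ and the $w_{ij}^N\ge0$. \textbf{LLM} adds the requirement that $w_{ij}^N=w_{ij}$ does not depend on $N$. In either model, $\theta_i$ collects $v_i$ and the weights that $i$ puts on her peers. Every parameter $\theta=(\theta_i)$ generates exactly one dataset (Lemma \ref{lem:eq}).

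\begin{definition}
A dataset is \textbf{consistent} with a model if some parameter of that model generates it. The \textbf{identified set} of a component of $\theta$ is the set of values it takes over all such parameters. The component is \textbf{point identified} if this set is a singleton.
\end{definition}

A parameter is \textbf{interior} if all weights and all $v_i(x)$ are positive. ``Almost every'' and ``generic'' refer to Lebesgue measure on the true parameter. Competing parameters are never assumed to be generic. The consistent datasets form a semialgebraic set, whose codimension in the space of all datasets counts the model's independent equality restrictions. If the codimension is positive, almost every dataset is rejected. If it is zero, an open set of datasets passes.

\section{Results}\label{sec:results}

\subsection{The General Model}

By \eqref{eq:w}, the ideal points compatible with $i$'s choice in $N$ form the convex set
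\[
K_i^N=\Delta(X)\cap\Big\{p_i^N+\sum_{j\in N\setminus i}w_j(p_i^N-p_j^N):w\ge0\Big\}.
\]
Theorem 1 of CMT states that a dataset is consistent with GLM if and only if $\bigcap_{N\in\N_i}K_i^N\ne\emptyset$ for all $i$. Equivalently, for no $i$ are there vectors $b^N\in\R^X$, indexed by $\B=\N_i$, such that
\begin{equation}\label{eq:dual}
b^N\cdot p_i^N>0,\qquad b^N\cdot(p_i^N-p_j^N)\ge0\quad(j\in N\in\B),\qquad\sum_{N\in\B}b^N\ll0.
\end{equation}
These conditions involve all of an agent's groups at once. We ask which combinations of groups can be responsible for a rejection. Say that $\B$ \textbf{carries a minimal violation} if some dataset on $\B$ is inconsistent with GLM although its restriction to every proper subfamily is consistent.

\begin{definition}
A family $\B$ of $m$ groups is \textbf{critical} if the following hold.
\begin{enumerate}
\item[(a)] $2\le m\le|X|$ and $\bigcap\B\ne\emptyset$.
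\item[(b)] Every group in $\B$ has at least $m-1$ members.
\item[(c)] For $1\le s<m$, any $s$ groups in $\B$ of size exactly $m-1$ have at most $m-s$ common members.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:test}
A family of groups carries a minimal violation if and only if it is critical. Consequently, these statements about a dataset are equivalent.
\begin{enumerate}
\item It is consistent with GLM.
\item $\bigcap_{N\in\B}K_i^N\neq\emptyset$ for every critical $\B\subseteq\N$ and every $i\in\bigcap\B$.
\item System \eqref{eq:dual} has no solution for any critical $\B\subseteq\N$ and any $i\in\bigcap\B$.
\end{enumerate}
\end{theorem}

The bounds in (a) and (b) come from the usual proof of Helly's theorem. Condition (c) arises because the other members of the groups must obey the model too. The main work lies in showing that there is no further obstruction. When groups have at most $k$ members, every rejection is witnessed by at most $\min\{|X|,k+1\}$ groups. Groups of size $k$ that overlap in a single agent attain this bound.

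\begin{example}
Let $|X|\ge4$. The family $\{1,2,3\}$, $\{1,3,4\}$, $\{1,4,5\}$, $\{1,2,5\}$ is critical. The family $\{1,2,3\}$, $\{1,2,4\}$, $\{1,2,5\}$, $\{1,2,6\}$ has the same group sizes but fails (c). Data on it are consistent as soon as they are consistent on every three of its groups.
\end{example}

\subsubsection{Identification}

The weak form of \eqref{eq:dual} governs identification. A \textbf{certificate} for $i$ is a solution of \eqref{eq:dual} with $\B=\N_i$ after every strict inequality is made weak. Call the pair $(N,j)$ \textbf{excluded} if some certificate has $b^N\cdot(p_i^N-p_j^N)>0$. Call $x\in X$ \textbf{excluded} if some certificate has $\sum_N b^N(x)<0$. Each exclusion is decided by a linear program.

\begin{proposition}\label{prop:data}
For any dataset consistent with GLM, the affine hull of the identified set of $v_i$ is a translate of
\[
U_i=\{u\in\R^X:u(x)=0\text{ for excluded }x\}\cap\bigcap_{N\in\N_i}\spn\{p_i^N-p_j^N:(N,j)\text{ not excluded}\}.
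\]
In particular, $v_i$ is point identified if and only if $U_i=\{0\}$.
\end{proposition}

This is an application of strict complementarity. Ignoring the exclusions gives the sufficient condition in Theorem 2 of CMT.

An experimenter needs an answer before seeing any data. Let $\mathcal S_i=\{N\in\N_i:|N|<|X|\}$ and define
\[
r_i=\min_{\mathcal P}\sum_{\B\in\mathcal P}\Big(|X|-\big|\textstyle\bigcap\B\big|\Big),
\]
where $\mathcal P$ ranges over the partitions of $\mathcal S_i$. Set $r_i=0$ if $\mathcal S_i$ is empty. The partition with one block shows that $r_i\le d$.

\begin{theorem}\label{thm:glm}
The datasets consistent with GLM form a set of codimension
\[
\sum_{i\in\A}\Big(\sum_{N\in\mathcal S_i}(|X|-|N|)-r_i\Big).
\]
For almost every profile of ideal points and all weights, the identified set of $v_i$ has dimension at most $d-r_i$. If, in addition, agent $i$'s weights are positive, then the following hold.
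\begin{enumerate}
\item The dimension equals $d-r_i$, so $v_i$ is point identified if and only if $r_i=d$.
\item For $N\in\N_i$ with $|N|\ge2$, the vector $\pi_i^N$ is point identified if and only if $r_i=d$ and $|N|\le|X|$.
\end{enumerate}
\end{theorem}

The proof observes that a group's choices and its ideal points have the same affine hull. This removes the network from the problem and lets us apply an intersection formula of \citet{bgm}.

\begin{example}
Let $|X|=6$ and let $i$ belong to six groups of five. Three consist of $i$, three fixed classmates, and one newcomer each. The other three consist of $i$, three fixed teammates, and one newcomer each. Every group confines $v_i$ to a hyperplane, and only $i$ is common to all six. Nevertheless $r_i=(6-4)+(6-4)=4<5$, so generically $v_i$ is determined only up to a segment.
\end{example}

\subsection{Luce Linear-in-Means}

For $S\subseteq J_i$, let $m_i(S)$ count the groups in $\N_i$ that meet $S$. The weights of $i$ on $S$ enter only $d\,m_i(S)$ scalar equations. Moreover, only $d(m_i-1)$ equations remain once $v_i$ is eliminated. The largest shortage of equations is
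\begin{equation}\label{eq:kappa}
\kappa_i=\max_{S\subseteq J_i}\big(|S|-d\min\{m_i(S),m_i-1\}\big)\ge0.
\end{equation}

\begin{theorem}\label{thm:llm}
The datasets consistent with LLM form a set of codimension $\sum_i\big(d(m_i-1)-|J_i|+\kappa_i\big)$. At every interior parameter, the identified set of $\theta_i$ has dimension at least $\kappa_i$. At almost every parameter, the following hold.
\begin{enumerate}
\item The dimension equals $\kappa_i$. Hence $\theta_i$ is point identified if and only if
\begin{equation}\label{eq:hall}
|S|\le d\min\{m_i(S),m_i-1\}\quad\text{for all }S\subseteq J_i.
\end{equation}
\item For $j\in J_i$, the weight $w_{ij}$ is point identified if and only if some maximizer in \eqref{eq:kappa} omits $j$.
\item The identified set of $v_i$ has dimension $\kappa_i-\max_{S\subseteq J_i}(|S|-d\,m_i(S))$.
\end{enumerate}
\end{theorem}

All of these quantities can be computed by bipartite matching. Thus the failure of identification in one dimension and the restriction $|N|\le|X|$ are both consequences of letting the network change freely across groups. With a fixed network, additional groups can substitute for additional outcomes.

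The proof is an induction over all agents at once. If every other agent is absent from one of the groups under study, the induction shows that the others can absorb any small change in the data. The coefficients of $i$'s equations then behave like free variables. If some peer is present in all the groups, renormalization makes her choice vary with the group in enough independent ways.

\section{Extensions}\label{sec:ext}

\subsection{Sparse Networks}

A generic parameter has no zero weights, while actual networks have many. A \textbf{topology} is a set $G$ of ordered pairs of peers. A Luce parameter has topology $G$ if $w_{jk}>0$ exactly when $(j,k)\in G$. The analyst does not know $G$. For $S\subseteq J_i$, let $\rho_i(S)$ be the dimension of the affine hull of the indicator vectors $\{\mathbf 1_{N\cap S}:N\in\N_i\}$.

\begin{theorem}\label{thm:sparse}
In LLM, these statements are equivalent.
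\begin{enumerate}
\item For every topology $G$, $\theta_i$ is point identified at almost every parameter with topology $G$.
\item $|S|\le d\,\rho_i(S)$ for all $S\subseteq J_i$.
\end{enumerate}
\end{theorem}

Exceptional values of the positive weights cannot be ruled out in general.

\begin{example}\label{ex:special}
Let $d=1$ and take the groups $\{1\}$, $\{1,5\}$, $\{1,2,3,4\}$, $\{1,2,4,5\}$, $\{1,3,4,5\}$. Their indicator vectors are affinely independent, so condition 2 holds for agent $1$. Let $w_{j5}=2$ for $j\le4$, let $w_{21}=w_{31}=3$, and let all other weights vanish. With $z_j=v_j-v_1$, Equation \eqref{eq:w} gives
\[
p_j^N-p_1^N=\frac{z_j}{1+w_{j1}+2\cdot\mathbf 1\{5\in N\}}\qquad(j\in N\cap\{2,3,4\}).
\]
Whenever $z_2,z_3>0>z_4$, replacing $(w_{12},w_{13},w_{14})$ by $(2/z_2,2/z_3,-1/z_4)$ leaves the data unchanged.
\end{example}

\subsection{Optimal Designs}

A design \textbf{recovers} a Luce parameter if every two agents are peers and all ideal points and weights are point identified. Put $h=\lceil(n-1)/d\rceil$.

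\begin{theorem}\label{thm:design}
The following hold in LLM.
\begin{enumerate}
\item Some design with $h+2$ groups recovers almost every parameter. No smaller design recovers any interior parameter.
\item Let $d\ge2$ and $n\ge2d^2$. The least size of a design that recovers almost every parameter of every topology is $h+3$.
\item Take the $n+1$ groups $\A$ and $\A\setminus k$, $k\in\A$. For \emph{every} network $w\ge0$, this design recovers $(v,w)$ for almost every $v$. When $d=1$, its size is the minimum $h+2$.
\end{enumerate}
\end{theorem}

By comparison, applying Proposition 3 of CMT to all agents requires each pair to meet in a group of at most $d+1$ members. That takes at least $n(n-1)/(d(d+1))$ groups. Part 3 shows that the failure in Example \ref{ex:special} can be avoided at no cost in one dimension. For $d\ge2$, we have not determined the smallest design with the property in part 3.

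\subsection{Other Outcome Spaces}

Apart from the duality arguments, our proofs use only that $\Delta(X)$ is a $d$-dimensional polytope. All the theorems, except statement 3 of Theorem \ref{thm:test}, therefore hold for any such polytope with $|X|$ read as $d+1$.

The one-dimensional results also allow influence to differ across outcomes, which CMT's approach rules out. Suppose that choices lie in $[0,1]^T$ and that each coordinate has its own Luce network. Each coordinate is then a separate model with $d=1$. By Theorem \ref{thm:design}, the same $n+1$ groups recover all $T$ networks for almost all ideal points.

\section{Related Literature}\label{sec:lit}

The closest work is CMT, to whom the models, the sets $K_i^N$, and system \eqref{eq:dual} are due. \citet{ccm} study a related choice model with menu variation. \citet{lewbel} and \citet{depaula} recover unobserved networks from variation in covariates, and \citet{wai} do so from opinions on many issues in the presence of known stubborn agents. We use only group membership. That renormalization can identify peer effects goes back to the use of group sizes in \citet{lee} and \citet{bdf}, where the network is known.

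Design questions of this kind arise in other fields. \citet{maynard} infer Lotka--Volterra interactions from the equilibria of subcommunities; matching requirements and leave-one-out designs appear there as well. \citet{hyttinen} identify linear cyclic models from interventions under a pair condition, which resembles the case $|S|=1$ of Theorem \ref{thm:sparse}.

For a matrix whose nonzero entries are free variables, the link between rank and matchings is classical \citep{edmonds}. \citet{kops} use it to identify behavioral types. What Theorem \ref{thm:llm} adds is that the link survives when the entries are determined in equilibrium.

Finally, the combinatorial content of Theorem \ref{thm:glm} is the formula of \citet{bgm}; see \citet{ath} for earlier related work on generic arrangements. Condition (c) has the form of the zero-pattern condition of \citet{dau} in coding theory. The graphs behind part 2 of Theorem \ref{thm:design} satisfy a standard generalization of the edge count of \citet{laman}.

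\appendix
\begin{center}{\Large\textsc{Appendix}}\end{center}

\section{Preliminary Results}

Except in the duality arguments, we drop one coordinate and regard $\Delta(X)$ as a subset of $\R^d$ with nonempty interior. Write $[d]=\{1,\dots,d\}$, and $e_a$ for a unit vector. Let $L^N$ be the $N\times N$ matrix with off-diagonal entries $-w_{jk}^N$ and zero row sums. Then \eqref{eq:w} reads $(I+L^N)p^N=v_N$, where $p^N$ and $v_N$ have one row for each member of $N$.

\begin{lemma}\label{lem:eq}
If $(I+L^N)g=f$, then $g_j\le f_j$ wherever $g$ is largest and $g_j\ge f_j$ wherever $g$ is smallest. The matrix $I+L^N$ has a stochastic inverse, and $\aff\{p_j^N:j\in N\}=\aff\{v_j:j\in N\}$.
\end{lemma}
\begin{proof}
The first claim follows from $f_j=g_j+\sum_k w_{jk}^N(g_j-g_k)$. So $f=0$ implies $g=0$, and $f\ge0$ implies $g\ge0$. Both $I+L^N$ and its inverse have row sums one, which gives the remaining claims.
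\end{proof}

Choices are thus rational functions of the parameters, defined for all $w\ge0$ and all $v_j\in\R^d$. A polynomial in the choices that is nonzero at one such point is nonzero at almost every parameter of the model. We use this repeatedly.

Stack the $dm_i$ scalar equations \eqref{eq:w} of agent $i$ as $M_i\theta_i=(p_i^N)_{N\in\N_i}$. The matrix $M_i$ depends only on the data. Each of its submatrices attains its largest rank, called the generic rank, at almost every parameter.

\begin{lemma}\label{lem:rank}
In either model, the identified set of $\theta_i$ lies in $\theta_i+\ker M_i$, and has this affine hull if $\theta_i$ is interior. The codimension of the consistent datasets is $\sum_i(dm_i-\rank M_i)$, with the ranks generic.
\end{lemma}
\begin{proof}
Given the data, each agent's equations involve only her own parameters. The identified set is therefore the intersection of $\theta_i+\ker M_i$ with her parameter space.

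Differentiating along a direction $\dot\theta$ gives $(I+L^N)\dot p^N=\dot v_N-\dot L^Np^N$. Row $i$ of the right side is the $N$-block of $M_i\dot\theta_i$. Hence the Jacobian of the map from parameters to data is an invertible matrix times $\bigoplus_iM_i$. The image of a full-dimensional polyhedron under a rational map defined on it has dimension equal to the generic rank of the Jacobian. The space of datasets has dimension $\sum_i dm_i$.
\end{proof}

We also use the following known results, in which all sets of indices are finite.
\begin{enumerate}
\item[(F1)] \citep{rado} Subspaces $Z_j$ have linearly independent representatives $z_j\in Z_j$ if and only if $\dim\sum_{j\in S}Z_j\ge|S|$ for every set of indices $S$.
\item[(F2)] \citep{tucker} For every real matrix $A$, there are $z\ge0$ and $b$ such that $Az=0$, $A^\top b\ge0$, and every coordinate of $z+A^\top b$ is positive.
\item[(F3)] \citep[Dimension of Generic Intersection]{bgm} Let $A_1,\dots,A_\ell$ be sets of at most $d$ indices. For almost all vectors $z_j\in\R^d$,
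\[
\dim\bigcap_{a=1}^{\ell}\spn\{z_j:j\in A_a\}=\max_{P_1\sqcup\dots\sqcup P_s=[\ell]}\Big(\sum_{k=1}^s\Big|\bigcap_{a\in P_k}A_a\Big|-(s-1)d\Big),
\]
where the maximum is over all partitions of $[\ell]$.
\item[(F4)] \citep{ore} In a bipartite graph of rows and columns, a maximum matching leaves $\max_C(|C|-|\Gamma(C)|)$ columns unmatched. Here $C$ ranges over sets of columns and $\Gamma(C)$ is the set of rows adjacent to $C$.
\item[(F5)] \citep{horn} A family of vectors $(a_j)$ splits into $d$ linearly independent subfamilies if and only if $|S|\le d\rank\{a_j:j\in S\}$ for all $S$.
\end{enumerate}

\section{Omitted Proofs}

\subsection{Proof of Theorem \ref{thm:test}}

\paragraph{Necessity.} Take a minimal violation on $\B=\{N_1,\dots,N_m\}$. Data on a single group are generated by $v_j=p_j^N$ and zero weights, so $m\ge2$. Some agent $i$ has sets $K_i^N$ with no common point. By minimality, she belongs to every group. For each $b$, take a profile $v^{(b)}$ that rationalizes the data without $N_b$, and put $y_b=v_i^{(b)}$. Then $y_b\in K_i^{N_a}$ for $a\ne b$.

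Suppose that $y_1,\dots,y_m$ are affinely dependent. By Radon's lemma, the indices split into two parts whose convex hulls share a point $y$. For each $a$, one of the parts omits $a$, so $y\in K_i^{N_a}$. This is a contradiction. Hence the $y_b$ are affinely independent and $m\le d+1$, which proves (a).

The affine space $F_a=\aff\{p_j^{N_a}:j\in N_a\}$ contains the $m-1$ points $y_b$ with $b\ne a$. This proves (b), and shows that $F_a=\aff\{y_b:b\ne a\}$ if $|N_a|=m-1$.

Let $T$ index $s$ groups of size $m-1$, where $1\le s<m$. Then $\bigcap_{a\in T}F_a=\aff\{y_b:b\notin T\}$ has dimension $m-s-1$. Fix $b\notin T$. For $a\in T$, Lemma \ref{lem:eq} shows that the $m-1$ points $v_j^{(b)}$, $j\in N_a$, have affine hull $F_a$, so they are affinely independent. The common members of the $s$ groups thus have affinely independent ideal points in $\bigcap_{a\in T}F_a$. This proves (c).

\paragraph{Sufficiency.} Let $\B=\{N_1,\dots,N_m\}$ be critical and fix $i\in\bigcap\B$. If $m=2$, let all members of $N_a$ choose $y_a$, where $y_1\ne y_2$. Then $K_i^{N_a}=\{y_a\}$, and we have a minimal violation. Assume now that $m\ge3$. Call $a$ \emph{small} if $|N_a|=m-1$ and \emph{large} otherwise. Let $\ell$ count the large indices.

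\emph{Step 1: roles.} For small $a$, put $E_a=N_a\setminus i$. For large $a$, let $E_a$ be any $m-1$ members of $N_a\setminus i$. Let $C=\bigcap_aE_a$. If $\ell=0$, then (c) with $s=m-1$ gives $C=\emptyset$. Otherwise $|C|\le\ell-1$: this is clear for $\ell=m$, and follows from (c) with $s=m-\ell$ for $\ell<m$.

Choose $k_a\in E_a$ for each large $a$ so that every member of $C$ is chosen for some large index but not for all of them. To do so, assign the members of $C$ to distinct large indices. If $|C|=1$, use a different agent at the other large indices, which is possible because $\ell\ge2$ and $|E_a|\ge2$. Put $D_a=E_a\setminus k_a$ for large $a$ and $D_a=E_a$ for small $a$. In both cases $|D_a|=m-2$.

\emph{Step 2: ideal points.} For a peer $j$ of $i$, let $O_j$ be $[m]$ with the small indices $a$ such that $j\in N_a$ removed. It is nonempty, since $\ell\ge1$ or $C=\emptyset$. Let $Z_j$ be the space of vectors in $\R^m$ that are supported on $O_j$ and sum to zero. We claim that there are $z_j\in Z_j$ such that
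\begin{enumerate}
\item[(i)] any $m-1$ or fewer of the $z_j$ are linearly independent;
\item[(ii)] $z_{k_a}(a)>0>z_j(a)$ for all large $a$ and all $j\in D_a$.
\end{enumerate}
For $j\in C$, condition (ii) prescribes both signs among the coordinates of $z_j$. For $j\notin C$, an index $a$ with $j\notin E_a$ lies in $O_j$ and has no prescribed sign. Hence (ii) holds on a nonempty open subset of $\prod_jZ_j$.

By (F1), condition (i) holds almost everywhere provided that $\dim\sum_{j\in S}Z_j\ge|S|$ whenever $|S|\le m-1$. Join two members of $S$ if their sets $O_j$ meet. Different components have disjoint supports, so we may assume that $S$ is connected. Then $\sum_{j\in S}Z_j$ consists of all zero-sum vectors supported on $\bigcup_{j\in S}O_j$. Its dimension is $m-s-1$, where $s<m$ counts the small groups containing $S$. This is at least $|S|$ if $s=0$. If $s\ge1$, those groups also contain $i$, so (c) gives $|S|+1\le m-s$. The claim follows.

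\emph{Step 3: data.} For small $\varepsilon\ge0$, we work in $H_\varepsilon=\{z\in\R^m:\sum_az(a)=\varepsilon\}$. Fix $o_j\in O_j$ and put $v_j=z_j+\varepsilon e_{o_j}$. The signs in (ii) then hold for the $v_j$. Write $p_j^a$ for the choice of $j$ in $N_a$.

If $a$ is small, let $p_j^a=v_j$ for $j\in N_a\setminus i$. If $a$ is large, let $p_{k_a}^a=v_{k_a}$ and give every other $j\in N_a\setminus i$ the choice
\[
p_j^a=\eta_j^av_j+(1-\eta_j^a)v_{k_a},\qquad\eta_j^a\in(0,1).
\]
Here $\eta_j^a$ is chosen so that $p_j^a(a)=0$ for $j\in D_a$, and $p_j^a(a)>0$ otherwise. Every peer $j$ is rationalized by $v_j$ in all her groups, with no weight on $i$. Finally, fix an index $a'\ne a$ and put
\[
p_i^a=\frac1{m-1}\Big(\varepsilon e_{a'}+\sum_{j\in D_a}p_j^a\Big).
\]

Let $Q_a$ be $p_i^a$ plus the convex cone generated by the vectors $p_i^a-p_j^a$, $j\in N_a$. Since $p_i^a(a)=0\le p_j^a(a)$, we have $Q_a\subseteq\{z\in H_\varepsilon:z(a)\le0\}$. Thus $\bigcap_aQ_a=\emptyset$ when $\varepsilon>0$.

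At $\varepsilon=0$, the vectors $p_j^a$, $j\in D_a$, are linearly independent by (i). The vectors $p_i^a-p_j^a$, $j\in D_a$, sum to $-p_i^a$, so their span contains these $p_j^a$. They are therefore a basis of the $(m-2)$-dimensional space $\{z\in H_0:z(a)=0\}$. By continuity they remain a basis for small $\varepsilon$. For $b\ne a$, the vector $\varepsilon e_b-p_i^a$ lies in this space, and all its coefficients tend to $1$ as $\varepsilon\to0$. Hence $\varepsilon e_b\in\bigcap_{a\ne b}Q_a$ for all $b$ when $\varepsilon>0$ is small.

Since $m-1\le d$, some injective affine map from $H_\varepsilon$ to $\R^d$ sends all these choices and ideal points into $\Delta(X)$. It preserves \eqref{eq:w} and carries each $Q_a$ onto the corresponding cone of the image data. The image is a minimal violation.

\paragraph{The equivalences.} Clearly 1 implies 2. If 1 fails, the necessity argument applied to a minimal inconsistent subfamily shows that 2 fails.

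Now fix $\B$ and $i$, and work in $\R^X$. The sets $K_i^N$ meet if and only if the system $v-\sum_jw_j^N(p_i^N-p_j^N)=p_i^N$, $N\in\B$, has a nonnegative solution. By Farkas' lemma, it has none if and only if some $(b^N)$ satisfies $b^N\cdot(p_i^N-p_j^N)\ge0$, $\sum_Nb^N\le0$, and $\sigma=\sum_Nb^N\cdot p_i^N>0$. Every solution of \eqref{eq:dual} is of this kind. Conversely, adding $\sigma/(2|\B|)-b^N\cdot p_i^N$ to each coordinate of $b^N$ produces a solution of \eqref{eq:dual}. So 2 and 3 are equivalent. \qed

\subsection{Proof of Proposition \ref{prop:data}}

Write the equations
\[
\lambda_Np_i^N+\sum_{j\in N\setminus i}w_j^N(p_i^N-p_j^N)-v=0\qquad(N\in\N_i)
\]
as $Az=0$, with $z=(\lambda,w,v)\ge0$ and $v\in\R^X$. Summing coordinates gives $\lambda_N=\sum_xv(x)$ for every $N$. The solutions for which this value is one are the rationalizations of $i$'s choices. Certificates are the solutions of $A^\top b\ge0$. Since $z\cdot A^\top b=0$, excluded coordinates vanish in every solution.

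By (F2), some solution is positive in all other coordinates of $w$ and $v$. Adding a rationalization to it and rescaling gives a rationalization $(v^*,w^*)$ with the same property. Every feasible ideal point lies in $v^*+U_i$. Conversely, let $u\in U_i$. For small $|\varepsilon|$, the point $v^*+\varepsilon u$ lies in $\Delta(X)$ and is rationalized by a small change in the positive coordinates of $w^*$. \qed

\subsection{Proof of Theorem \ref{thm:glm}}

By Lemma \ref{lem:eq}, whatever the weights are,
\[
U^N:=\spn\{p_j^N-p_i^N:j\in N\setminus i\}=\spn\{v_j-v_i:j\in N\setminus i\}.
\]
For almost every profile, the ideal points are interior and $\dim U^N=\min\{d,|N|-1\}$. In particular, $U^N=\R^d$ for $N\in\N_i\setminus\mathcal S_i$. Applying (F3) to the sets $N\setminus i$, $N\in\mathcal S_i$, gives $\dim\bigcap_{N\in\N_i}U^N=d-r_i$ almost everywhere. This intersection is the projection of $\ker M_i$ onto the coordinates of $v_i$. Lemma \ref{lem:rank} now gives the upper bound and part 1.

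For part 2, note that $i$'s weights in $N$ determine $v_i$ through \eqref{eq:w}, so $r_i=d$ is necessary. Given $v_i$, a positive solution for these weights is unique if and only if the vectors $p_j^N-p_i^N$, $j\in N\setminus i$, are independent. This happens exactly when $|N|-1\le d$.

Finally, the column space of $M_i$ is the sum of $\bigoplus_NU^N$ and the diagonal copy of $\R^d$. Its generic dimension is $\sum_{N\in\N_i}\min\{d,|N|-1\}+r_i$. Lemma \ref{lem:rank} gives the codimension. \qed

\subsection{Proof of Theorem \ref{thm:llm}}

For the induction, we allow arbitrary groups, ideal points in $\R^d$, and weights $w_{jk}\ge0$ for all $j\ne k$. An \emph{observation} is a pair $(N,t)$ with $t\in[d]$. For a set $R$ of observations, let $R_j=\{(N,t)\in R:j\in N\}$.

The matrix $M_j[R]$ has rows $R_j$ and columns $[d]\sqcup(\A\setminus j)$. Row $(N,t)$ has the entry $1$ in column $t$ and the entry $p_k^N(t)-p_j^N(t)$ in each column $k\in N\setminus j$. We call these columns \emph{adjacent} to the row. All other entries are zero. Say that $R$ is \emph{$i$-matchable} if $R=R_i$ and its rows can be assigned to distinct adjacent columns of $M_i[R]$. Observe that
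\begin{equation}\label{eq:transfer}
R\text{ is $i$-matchable}\quad\Longrightarrow\quad R_j\text{ is $j$-matchable for every }j.
\end{equation}
Indeed, restrict the matching to $R_j$ and use column $i$ in place of column $j$.

\begin{lemma}\label{lem:free}
Let $R=R_i$, and suppose that $M_j[R]$ generically has full row rank for every $j\ne i$. If $R$ can be matched onto a set $C$ of columns of $M_i[R]$, then the minor on $C$ is generically nonzero.
\end{lemma}
\begin{proof}
Choose $\theta$ with positive weights at which all $M_j[R]$, $j\ne i$, have full row rank. Let $q$ be the array of differences $q_j^N(t)=p_j^N(t)-p_i^N(t)$, for $(N,t)\in R$ and $j\in N\setminus i$. We show that every array $\tilde q$ near $q$ is generated by some parameter. For $(N,t)\in R$, define
\[
\tilde p_i^N(t)=v_i(t)+\sum_{j\in N\setminus i}w_{ij}\tilde q_j^N(t),\qquad\tilde p_j^N(t)=\tilde p_i^N(t)+\tilde q_j^N(t).
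\]
Agent $i$'s equations on $R$ hold with $\tilde\theta_i=\theta_i$. For $j\ne i$ with $R_j\neq\emptyset$, let $\tilde M_j$ and $\tilde p_j$ be her matrix and her choices on $R_j$, formed from $\tilde p$. Put
\[
\tilde\theta_j=\theta_j+\tilde M_j^\top(\tilde M_j\tilde M_j^\top)^{-1}(\tilde p_j-\tilde M_j\theta_j).
\]
For $\tilde q$ near $q$, this is well defined, has positive weights, and solves $\tilde M_j\tilde\theta_j=\tilde p_j$. Leave the other agents unchanged. By the uniqueness in Lemma \ref{lem:eq}, applied to each $(N,t)\in R$, the parameter $\tilde\theta$ generates $\tilde p$.

It remains to see that the minor is a nonzero polynomial in $q$, since it then cannot vanish on an open set. Set the entries of $q$ used by the matching to one and the rest to zero. A row matched to a column in $[d]$ becomes a unit vector. Every other row has a single nonzero entry among the agent columns, namely the matched one. After reordering, the matrix is triangular with unit diagonal.
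\end{proof}

\begin{lemma}\label{lem:match}
If $R$ is $i$-matchable, then $M_i[R]$ generically has full row rank.
\end{lemma}
\begin{proof}
We use induction on $\sum_{(N,t)\in R}|N|$, for all agents $i$ simultaneously. The empty set is trivial, so let $R\neq\emptyset$.

\emph{Case 1: no agent other than $i$ belongs to every group in $R$.} For $j\ne i$, the set $R_j$ is a proper subset of $R$ and is $j$-matchable by \eqref{eq:transfer}. By induction, $M_j[R]$ generically has full row rank. Lemma \ref{lem:free} gives the claim.

\emph{Case 2: some $c\ne i$ belongs to every group in $R$.} Remove the row matched to column $c$, or any row if that column is unused. Delete $c$ from the groups of the remaining rows. The result is an $i$-matchable set $R'$ of $|R|-1$ distinct observations. By induction, $M_i[R']$ has full row rank at some parameter. This matrix depends neither on $\theta_c$ nor on the weights $w_{jc}$, so we may set $w_{jc}=0$ for all $j$. Then $p_j^N=p_j^{N\setminus c}$ for $j\in N\setminus c$.

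It follows that $M_i[R]$ without column $c$ has rank at least $|R|-1$ and does not depend on $\theta_c$. If its rank is $|R|$, we are done. Otherwise let $\lambda\ne0$ span its left kernel. It suffices to find $\theta_c$ such that
\begin{equation}\label{eq:lambda}
\sum_{(N,t)\in R}\lambda_{N,t}\big(p_c^N(t)-p_i^N(t)\big)\ne0,\qquad\text{where}\quad p_c^N(t)=\frac{v_c(t)+\sum_{k\in N\setminus c}w_{ck}p_k^N(t)}{1+\sum_{k\in N\setminus c}w_{ck}}.
\end{equation}
Number the agents $1,\dots,n$ and take $w_{ck}=2^ky$ with $y\ge0$. The numbers $\sigma_N=\sum_{k\in N\setminus c}2^k$ are positive, and they differ for different groups in $R$. If the sum in \eqref{eq:lambda} always vanished, differentiating it in $v_c(t)$ would give
\[
\sum_{N:(N,t)\in R}\frac{\lambda_{N,t}}{1+\sigma_Ny}=0\qquad\text{for all }t\in[d]\text{ and }y\ge0.
\]
The functions $1/(1+\sigma_Ny)$ have distinct poles and are thus linearly independent. So $\lambda=0$, a contradiction.
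\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:llm}]
Take a square submatrix of $M_i$ whose rows $R$ can be matched onto its columns. By \eqref{eq:transfer} and Lemma \ref{lem:match}, the hypothesis of Lemma \ref{lem:free} holds, so its determinant is generically nonzero. Without such a matching, every term of the determinant vanishes. Hence the generic rank of every submatrix of $M_i$ is the size of its maximum matching, and (F4) gives its generic nullity.

The columns $T\sqcup S$, with $T\subseteq[d]$ and $S\subseteq J_i$, are adjacent to $d\,m_i(S)+|T|(m_i-m_i(S))$ rows. The quantity maximized in (F4) is therefore
\[
|S|-d\,m_i(S)+|T|\big(1-m_i+m_i(S)\big).
\]
It is best to take $T=[d]$ if $m_i(S)=m_i$, and $T=\emptyset$ otherwise. This gives the expression in \eqref{eq:kappa}. Thus $\dim\ker M_i\ge\kappa_i$ always, with equality almost everywhere. Lemma \ref{lem:rank} yields the codimension, the lower bound, and part 1.

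The projection of $\ker M_i$ onto a set of coordinates has dimension equal to the nullity of $M_i$ minus the nullity of $M_i$ without those columns. Deleting column $j$ restricts the maximum to $S\subseteq J_i\setminus j$. Deleting the columns $[d]$ restricts it to $T=\emptyset$. Parts 2 and 3 follow.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sparse}}

Fix $N_0\in\N_i$. For $j\in J_i$, let $a_j=(\mathbf 1\{j\in N\}-\mathbf 1\{j\in N_0\})_{N\in\N_i}$ and $z_j=v_j-v_i$. Then $\rho_i(S)=\rank\{a_j:j\in S\}$. At $w=0$ we have $p_j^N=v_j$. Subtracting the equations of $N_0$ from the others shows that $(u,\xi)\in\R^d\times\R^{J_i}$ lies in $\ker M_i$ if and only if
\[
\sum_{j\in J_i}\xi_j\,a_j\otimes z_j=0\qquad\text{and}\qquad u=-\sum_{j\in N_0\setminus i}\xi_jz_j.
\]

Assume 2. By (F5), split $J_i$ into $d$ classes on each of which the $a_j$ are independent. Put $z_j=e_t$ on class $t$. The tensors $a_j\otimes z_j$ are then independent, so $M_i$ has a nonzero minor using all its columns at a point with $w=0$. For any $G$, this minor remains a nonzero rational function after the weights outside $G$ are set to zero. Lemma \ref{lem:rank} gives 1.

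If 2 fails for a set $S$, the tensors indexed by $S$ lie in a space of dimension $d\rho_i(S)<|S|$, so they are dependent for every $z$. Take a minimal set $S'$ whose tensors are dependent for every $z$. For $z$ in a dense open set, every proper subfamily is independent. The dependence $\xi$ on $S'$ is then unique up to scale and has no zero coefficient. Fix such a $z$, and reverse the sign of $z_j$ wherever $\xi_j<0$. The dependence now has positive coefficients. Since the rank is locally constant, this remains true near $z$, and also after rescaling $z$.

We obtain a nonempty open set of interior profiles $v$ for which, at $w=0$, the kernel contains some $(u,\xi)$ with $\xi\ge0$ and $\xi\ne0$. For small $\varepsilon>0$, the parameter $(v_i+\varepsilon u,\varepsilon\xi)$ is admissible and fits $i$'s choices. So 1 fails for the empty topology. \qed

\subsection{Proof of Theorem \ref{thm:design}}

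\paragraph{Part 1.} Suppose that an interior parameter is recovered. Theorem \ref{thm:llm} gives $\kappa_i=0$, and $S=\A\setminus i$ gives $m_i\ge h+1\ge2$ for every $i$. Of two distinct groups, one omits some agent. Hence $|\N|\ge h+2$.

Conversely, take $\A$ together with $\A\setminus k$ for $h+1\le n$ distinct agents $k$. Each agent misses at most one group, so $d(m_i-1)\ge dh\ge n-1$. A single peer has $m_i(S)\ge1$, and any larger set of peers has $m_i(S)=m_i$. Thus \eqref{eq:hall} holds for all $i$.

\paragraph{Part 2.} Suppose that $h+2$ groups suffice. As in part 1, $m_i\ge h+1$, so each agent misses at most one group. By Theorem \ref{thm:sparse}, $\rho_i(\{j\})\ge1$ for all $i\ne j$, so some group contains $i$ but not $j$. Each agent therefore misses exactly one group, and no two miss the same one. This gives $n\le h+2\le n/2+2$, contrary to $n\ge8$.

For the construction, note that $h+2\ge2d-1$. Start with a complete graph on $2d-1$ vertices. Add vertices one at a time, joining each to $d$ earlier vertices, until there are $h+2$. The resulting simple graph has $dh+1\ge n$ edges, and
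\begin{equation}\label{eq:count}
\text{any $k\ge2$ vertices span at most $d(k-2)+1$ edges.}
\end{equation}
In the initial graph, this holds because $\binom k2=1+(k-2)(k+1)/2$ and $k+1\le2d$. It is preserved at each step, since the case $k=2$ is trivial and a new vertex brings at most $d$ edges.

Identify the agents with any $n$ of the edges. Take the group $\A$ and, for each vertex, the group of agents not incident to it. This gives at most $h+3$ nonempty groups. Fix an agent $i$, viewed as a pair of vertices. Using $N_0=\A$ in the previous proof shows that $\rho_i(S)$ is the rank of the indicator vectors of the vertex sets $j\setminus i$, $j\in S$. Each has one or two nonzero entries.

Join two members of $S$ when these supports meet. Ranks add over components, so assume that $S$ is connected and that its supports cover $k$ vertices. The two-element supports contain a spanning tree, whose $k-1$ vectors are independent. If some support is a singleton, its vector and the tree span all $k$ coordinates, so $\rho_i(S)=k$. Then \eqref{eq:count}, applied to the edges $S\cup\{i\}$ on $k+2$ vertices, gives $|S|\le dk$. If no support is a singleton, \eqref{eq:count} gives $|S|\le d(k-2)+1\le d(k-1)$. In both cases $|S|\le d\rho_i(S)$, and Theorem \ref{thm:sparse} applies.

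\paragraph{Part 3.} Fix $w\ge0$ and an agent $i$. It suffices to treat $d=1$, because once one coordinate identifies her weights, \eqref{eq:w} identifies all of $v_i$. Now $M_i$ is an $n\times n$ matrix whose determinant is a polynomial in $v\in\R^n$. We exhibit one $v$ at which it is nonzero.

Let $\bar p_i=0$ and $\bar p_j=1$ for $j\ne i$. Take $v=(I+L^\A)\bar p$, that is, $v_i=-\sum_{j\ne i}w_{ij}$ and $v_j=1+w_{ji}$. Then $p^\A=\bar p$. For $N=\A\setminus k$ with $k\ne i$, the restriction $\bar p_N$ satisfies $(I+L^N)\bar p_N=v_N+w_{ik}e_i$. Hence
\[
p^N=\bar p_N-w_{ik}g,\qquad\text{where }g=(I+L^N)^{-1}e_i.
\]
By Lemma \ref{lem:eq}, $g$ is nonnegative and nonzero, and its positive maximum is attained at $i$. So the numbers $\gamma_{kj}=g_i-g_j$, $j\ne i,k$, are nonnegative. Row $i$ of $(I+L^N)g=e_i$ gives
\begin{equation}\label{eq:contract}
\sum_{j\ne i,k}\gamma_{kj}w_{ij}=1-g_i<1.
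\end{equation}
Moreover, $p_j^N-p_i^N=1+w_{ik}\gamma_{kj}$.

Let $(u,\xi)\in\ker M_i$. The groups $\A$ and $\A\setminus k$ give
\[
u+\sum_{j\ne i}\xi_j=0,\qquad u+\sum_{j\ne i,k}(1+w_{ik}\gamma_{kj})\xi_j=0.
\]
Subtracting yields $\xi_k=w_{ik}y_k$, where $y_k=\sum_{j\ne i,k}\gamma_{kj}\xi_j$. Therefore $y_k=\sum_{j\ne i,k}\gamma_{kj}w_{ij}y_j$ for every $k\ne i$. At an index where $|y_k|$ is largest, \eqref{eq:contract} forces $y_k=0$. Thus $y=0$, $\xi=0$, and $u=0$. So $\det M_i\ne0$ for almost every $v$, and Lemma \ref{lem:rank} shows that $\theta_i$ is point identified. \qed

\end{document}
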